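\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TP}{{\mathbb{T}P}}
\newcommand{\CP}{{\mathbb{C}P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bp}{{\mathbf p}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Obstructions via leading terms]{Obstructions to approximating tropical curves in surfaces via leading terms}
\author{Claude}
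\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Brugall\'e and Shaw on approximating tropical curves in surfaces. Their genus bound for a curve in a plane with prescribed tropicalisation is obtained by comparing leading terms of Puiseux series, without blow-ups or tropical intersection theory. Their intersection theorem and their Hessian obstruction then take a few lines each. Their theorem that a generic non-singular tropical surface has finitely many approximable lines in degree 3, and none in higher degree, is deduced from the algebraic dependence of $k+1$ polynomials in $k$ variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction/Main results}

\subsection{Background}
The \textbf{amoeba} of a subvariety of $(\CC^*)^N$ is its image under the map
$$\Log_t(z_1,\dots,z_N)=(\log_t|z_1|,\dots,\log_t|z_N|).$$
A pair of tropical varieties, one contained in the other, is \textbf{approximable} if it is the limit, as $t\to\infty$, of the amoebas of a family of pairs of complex varieties. This can fail even when each of the two is a limit of amoebas. For instance, Vigeland \cite{Vig} found in every degree $d\ge3$ an open set of non-singular tropical surfaces carrying infinitely many tropical lines.

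Brugall\'e and Shaw \cite{BS} studied such pairs through the following local problem.

\begin{ques}
Given a plane $\cP\subset(\CC^*)^N$, which fan tropical curves in $\Trop(\cP)$ are tropicalisations of reduced and irreducible curves in $\cP$?
\end{ques}

Their central obstruction is an upper bound for the genus of such a curve, and their principal application is a theorem on lines in surfaces. The purpose of this paper is to prove both directly.

\subsection{Overview of the paper}
Section \ref{sec:prelim} recalls the degree $d$, the self-intersection $C^2$ and the multiplicities $m_I(C)$ of a fan tropical curve $C$. Here $I$ runs over the intersection points of the line arrangement whose complement is $\cP$, and $|I|$ is the number of lines through the point. The weight of an edge $e$ is $w_e$, and $g(\cC)$ is the geometric genus.

\begin{thm}\label{thm:genus}
Let $\cP\subset(\CC^*)^N$ be a non-degenerate plane, with any degree~1 compactification. Let $\cC\subset\cP$ be a reduced and irreducible curve, and let $C=\Trop(\cC)$ have degree $d$. Then
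$$2g(\cC)\le C^2+(N-2)d-\sum_{e\in\Edge(C)}w_e-\sum_I(|I|-2)\,m_I(C)+2 .$$
Equality holds exactly when the closure of $\cC$ in a compatible compactification of $\cP$ is non-singular.
\end{thm}

For a uniform plane the last sum vanishes, and we get \cite[Theorem 1.3]{BS}. The general inequality \cite[Theorem 4.1]{BS} has, in place of $m_I(C)$, the weight $w_I$ of the edge of direction $u_I$. It follows because $w_I\le m_I(C)$. The equality clause stated there needs the form given above, see Example \ref{ex:equality}.

Theorem \ref{thm:genus} is proved in Section \ref{sec:genus}, by counting the zeros and poles of one differential form. The Puiseux factorisation used for this count also gives the agreement of tropical and complex intersection numbers \cite[Theorem 3.8]{BS}. We prove it in Section \ref{sec:int}, although the genus bound no longer depends on it. In Section \ref{sec:flex} we derive the Hessian obstruction \cite[Theorem 5.3]{BS} from Theorem \ref{thm:genus}.

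Section \ref{sec:lines} can be read on its own. It contains the proof of the following statement, which is \cite[Theorem 1.8]{BS}.

\begin{thm}\label{thm:lines}
On a generic non-singular tropical surface $S\subset\TP^3$ of degree $d$, the set of tropical lines $L$ for which $(S,L)$ is approximable is finite if $d=3$, and empty if $d\ge4$.
\end{thm}

As in Vigeland's work, generic refers to an open dense set of coefficients. Ours is the complement of finitely many rational hyperplanes, which we do not describe combinatorially. We do not revisit the classification of 3-valent curves in \cite[Section 6]{BS}, nor the local study of individual lines in \cite[Theorem 7.2]{BS}. Neither is needed here.

\subsection{Related works}
In \cite{BS} the genus bound is the adjunction formula on a blow-up of $\CP^2$. The self-intersection on that surface is identified with $C^2$ by means of the intersection theories of Katz \cite{Kat}, Shaw \cite{Sh1}, and Fran\c cois and Rau \cite{FR}. In our proof, Lemma \ref{lem:local} replaces this identification, the blow-up, and the computation of its canonical class. That lemma is a branch-by-branch form of the classical Newton polygon bound for plane curve singularities (see \cite{Kou}, \cite{BP}, \cite{GLP}), and the use of differences of Puiseux roots is classical as well. Our observation is that its right-hand side consists exactly of the corner terms in the definition of $C^2$.

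Gathmann, Schmitz and Winstel \cite{GSW} used Newton polygons to recover a case of the intersection obstruction for the uniform plane in $(\CC^*)^3$. To our recollection Shaw's thesis \cite{Sh2} also treats the intersection theorem through Newton polygons, and we claim only brevity for Section \ref{sec:int}. The Wronskian count in Section \ref{sec:flex} is Pl\"ucker's formula, used as in \cite{BM}.

The proof of Theorem \ref{thm:lines} in \cite{BS} combines the two local obstructions, a classification of 3-valent curves building on Bogart and Katz \cite{BK}, and a case analysis along Vigeland's list of positions of a line on a surface. Hampe and Joswig later found a family on cubic surfaces that was missing from this list; see \cite{PV} for the completed list and \cite{Gei} for the resulting lifting questions. Our proof uses none of these results.

It starts instead from the classical parameter count for surfaces containing a line. For cubics, the corresponding incidence variety was tropicalised by Gross \cite[Section 5.3]{Gro} and studied further in \cite{JPS}. Using tropical intersection theory and a correspondence theorem, Gross obtains multiplicities adding up to 27, which is more precise than finiteness. The fact that an algebraic relation confines logarithmic limits to hyperplanes goes back to Bergman \cite{Ber} and Bieri and Groves \cite{BG}. We show that this elementary fact suffices for Theorem \ref{thm:lines} in every degree.

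\section{Preliminaries}\label{sec:prelim}

\subsection{Planes and fan tropical curves}
We follow the conventions of \cite{BS}. Fix a non-degenerate plane $\cP\subset(\CC^*)^N$ and a degree 1 compactification. This presents $\cP$ as the complement in $\CP^2$ of distinct lines $\cL_i=\{z_i=0\}$, $0\le i\le N$, with no common point. The lines correspond to generators $u_0,\dots,u_N$ of $\ZZ^N$ with sum zero. A point lying on at least two of the lines is written $\bp_I$, where $I$ indexes all the lines through it, and we put $u_I=\sum_{i\in I}u_i$. The fan $\Trop(\cP)$ is the union of the cones $\sigma_{i,I}$ spanned by $u_i$ and $u_I$, for $i\in I$.

Write each vector as $v=\sum v_iu_i$ with $\min_i v_i=0$. For a non-zero integer vector $v\in\Trop(\cP)$, let $p(v)\ge q(v)$ be its two largest coordinates. Either $q=0$ and $v=pu_i$, or $q>0$ and
$$v=qu_I+(p-q)u_i\qquad\text{with } i\in I.$$
In the second case we say that $v$ \textbf{points to} $I$. In both cases $v$ is $\gcd(p,q)$ times a primitive vector.

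If $v$ and $v'$ point to the same $I$, choose distinct $i,j\in I$ with $v,v'\in\sigma_{i,I}\cup\sigma_{j,I}$. Their \textbf{corner multiplicity} \cite[Definition 3.1]{BS} is
\begin{equation}\label{eq:corner}
\langle v,v'\rangle=\min(v_iv'_j,\;v_jv'_i).
\end{equation}
For all other pairs we put $\langle v,v'\rangle=0$. The indices in \eqref{eq:corner} can be chosen from $v$ alone: \emph{any $i\ne j$ with $v_i=p(v)$ and $v_j=q(v)$ give the same value.} Indeed, write $p',q'$ for $p(v'),q(v')$. With either rule the value is $\min(pq',qp')$ if $v$ and $v'$ lie in a common cone, and $qq'$ otherwise.

A \textbf{fan tropical curve} $C\subset\Trop(\cP)$ is a finite set of rays $e$, with primitive directions $v_e$ and positive integer weights $w_e$, such that $\sum w_ev_e=0$.

\begin{defn}\label{def:invariants}
The degree of $C$ is $d=\sum_e w_e(v_e)_i$, which by balancing is the same for all $i$. For a second curve $C'$ of degree $d'$, set
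$$C.C'=dd'-\sum_{e,e'}w_ew_{e'}\langle v_e,v_{e'}\rangle .$$
We also set
$$m_I(C)=\sum_{v_e\text{ points to }I}w_e\,q(v_e),\qquad
\kappa(C)=(N-2)d-\sum_I(|I|-2)\,m_I(C).$$
\end{defn}

The coordinates of $v$ add up to $p+q+(|I|-2)q$ if $v$ points to $I$, and to $p+q$ if $q=0$. The coordinates of all the $w_ev_e$ add up to $(N+1)d$. Hence
\begin{equation}\label{eq:sum}
\sum_e w_e\bigl(p(v_e)+q(v_e)\bigr)=3d+\kappa(C).
\end{equation}

\subsection{Branches and their Puiseux roots}\label{sec:branches}
Let $\cC\subset\cP$ be reduced and irreducible, let $\overline\cC$ be its closure in $\CP^2$, and let $X$ be the normalisation of $\overline\cC$. A point $b\in X$ is a \textbf{branch}, and its image in $\CP^2$ is its centre. We call $b$ a \textbf{puncture} if the centre is outside $\cP$, and a \textbf{corner branch} if the centre is some $\bp_I$. For a puncture we put
$$v_b=\sum_i(b.\cL_i)\,u_i,\qquad p_b=p(v_b),\qquad q_b=q(v_b),\qquad w_b=\gcd(p_b,q_b),$$
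where $b.\cL_i$ is the order of vanishing of $z_i$ along $b$.

The \textbf{tropicalisation} $C=\Trop(\cC)$ consists of the rays spanned by the $v_b$, and $w_e$ is the sum of the $w_b$ with $v_b\in e$. By homogeneity, every sum in Definition \ref{def:invariants} and in \eqref{eq:sum} may be taken over the punctures, with $v_b$ in place of $w_ev_e$. In particular $d=\deg\overline\cC$.

We use Puiseux's theorem in the following form (see \cite[Chapter 2]{Wal}). Let $f(x,y)$ be a reduced polynomial divisible by neither $x$ nor $y$, and let $o$ be a point with $x(o)=0$. Each branch $b'$ of $\{f=0\}$ centred at $o$ has a local parameter $s$ in which $x=s^{k_{b'}}$ and $y=\phi_{b'}(s)$, and near $o$
\begin{equation}\label{eq:puiseux}
f=U\prod_{b'}\ \prod_{\zeta^{k_{b'}}=1}\bigl(y-\phi_{b'}(\zeta x^{1/k_{b'}})\bigr),\qquad U(o)\ne0 .
\end{equation}
We call the $k_{b'}$ series $\phi_{b'}(\zeta x^{1/k_{b'}})$ the \textbf{roots} of $b'$. With $l_{b'}=\ord\phi_{b'}\ge0$, each of them has order $l_{b'}/k_{b'}$ in $x$. We define
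$$\nu_{p,q}(f)=\sum_{b'}\min(p\,l_{b'},\;q\,k_{b'}).$$

Let $b$ be a corner branch centred at $\bp_I$. Choose $k\notin I$ and distinct $i,j\in I$ such that $x=z_i/z_k$ and $y=z_j/z_k$ have orders $p_b$ and $q_b$ along $b$. We say that these affine coordinates are \textbf{adapted} to $b$. If $f$ is the equation in these coordinates of a reduced irreducible curve $\cC'\subset\cP$, possibly $\cC$ itself, then the remark following \eqref{eq:corner} gives
\begin{equation}\label{eq:nu}
\nu_{p_b,q_b}(f)=\sum_{b'\text{ puncture of }\cC'}\langle v_b,v_{b'}\rangle .
\end{equation}

\section{Tropical and complex intersections in planes}\label{sec:int}

As in \cite[Example 3.7]{BS}, consider a surface $\pi:\tilde\cP\to\CP^2$ obtained by repeatedly blowing up points that lie on at least two components of the boundary of $\cP$. It is \textbf{compatible} with a curve $\cC$ if the closure $\tilde\cC\subset\tilde\cP$ passes through no such point.

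Let us follow a corner branch $b$ through these blow-ups. Take adapted coordinates and write $(p_b,q_b)=w_b(p_0,q_0)$. The lines of the arrangement other than the two axes are not tangent to $b$, so they miss $b$ after the first blow-up. Each blow-up replaces $(x,y)$ by $(x/y,y)$ or $(x,y/x)$, and so performs a step of Euclid's algorithm on the two orders along $b$. The process stops when one order becomes zero. Thus compatible compactifications exist, and near $b$ any of them has coordinates $(u,\eta)$ with
\begin{equation}\label{eq:chart}
x=u^{p_0}\eta^{r},\quad y=u^{q_0}\eta^{r'},\quad \eta=y^{p_0}/x^{q_0},\qquad \ord_bu=w_b,\quad\ord_b\eta=0,
\end{equation}
where $p_0r'-q_0r=1$. There the boundary is an exceptional curve $\cE=\{u=0\}$.

\begin{thm}\label{thm:int}
Let $\cC_1,\cC_2\subset\cP$ be curves with tropicalisations $C_1,C_2$. In any compactification compatible with both, $\tilde\cC_1.\tilde\cC_2=C_1.C_2$.
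\end{thm}

\begin{proof}
By bilinearity we may take both curves reduced and irreducible. Write $\pi^*\overline\cC_2=\tilde\cC_2+\cD$ with $\cD$ exceptional, so that $d_1d_2=\tilde\cC_1.\tilde\cC_2+\tilde\cC_1.\cD$.

Let $b$ be a corner branch of $\cC_1$, and let $f$ be the equation of $\cC_2$ in coordinates adapted to $b$. The contribution of $b$ to $\tilde\cC_1.\cD$ is $w_b\ord_\cE f$. By \eqref{eq:chart}, this is the weighted order of $f$ when $x$ and $y$ have weights $p_b$ and $q_b$. In \eqref{eq:puiseux}, each of the $k_{b'}$ factors belonging to $b'$ has weighted order $\min(q_b,\,p_bl_{b'}/k_{b'})$. So the contribution is $\nu_{p_b,q_b}(f)$, and \eqref{eq:nu} gives $\tilde\cC_1.\cD=\sum_{b,b'}\langle v_b,v_{b'}\rangle=d_1d_2-C_1.C_2$.
\end{proof}

\section{Obstructions coming from the genus}\label{sec:genus}

Keep the notation of Section \ref{sec:branches}. Given $b\in X$, take affine coordinates $(x,y)$ on a chart containing its centre, with $x$ non-constant on $\cC$. If $f$ is the equation of $\overline\cC$, put
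$$c_b=\ord_b f_y-\ord_b dx,\qquad\text{where } f_y=\partial f/\partial y .$$
We first recall the classical genus formula, with its proof.

\begin{lemma}\label{lem:genus}
The number $c_b$ does not depend on the coordinates, and
$$2g(\cC)-2=d(d-3)-\sum_{b\in X}c_b .$$
\end{lemma}

\begin{proof}
Let $F$ be a homogeneous equation of $\overline\cC$, and let $Z(s)$ be a local lift of $X\to\CP^2$ to $\CC^3\setminus\{0\}$. The gradient $\nabla F(Z)$ annihilates $Z$ and $Z'$, so
$$Z\times dZ=\omega\,\nabla F(Z)$$
for a meromorphic 1-form $\omega$. A linear change of coordinates multiplies $\omega$ by a constant, and replacing $Z$ by $\lambda Z$ multiplies it by $\lambda^{3-d}$. For $Z=(1,x,y)$ we find $\omega=dx/f_y$, so $c_b=-\ord_b\omega$ is well defined. For a general linear form $\ell$, the 1-form $\ell(Z)^{d-3}\omega$ is globally defined on $X$. Its divisor has degree $2g(\cC)-2$, which is the formula.
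\end{proof}

\begin{lemma}\label{lem:local}
In the setting of \eqref{eq:puiseux}, let $b$ be a branch centred at $o$, given by
$$x=s^p,\qquad y=\phi(s)=\alpha s^q+\beta s^{q+1}+\cdots,\qquad\alpha\neq0,\quad q\ge0,$$
and let $w=\gcd(p,q)$. Then
$$c_b\ge\nu_{p,q}(f)-p-q+w .$$
Equality holds if and only if the following two conditions are met:
\begin{itemize}
\item[(a)] $w=1$ or $\beta\ne0$;
\item[(b)] no root of another branch centred at $o$ has leading term $\alpha x^{q/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:puiseux}, the restriction of $f_y$ to $b$ is a unit times $\prod(\phi-\psi)$, where $\psi$ runs over the roots other than $\phi$. If $\psi$ is a root of $b'$, then
\begin{equation}\label{eq:factor}
\ord_s(\phi-\psi)\ge\min(q,\;p\,l_{b'}/k_{b'}),
\end{equation}
with equality unless the leading terms cancel. Summed over all roots, the right-hand sides give $\nu_{p,q}(f)$. The omitted root $\psi=\phi$ accounts for $q$ of this.

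For the $w-1$ roots $\psi=\phi(\zeta s)$ with $\zeta^w=1$ and $\zeta\ne1$, the leading terms do cancel:
$$\phi(s)-\phi(\zeta s)=\beta(1-\zeta)s^{q+1}+\cdots .$$
Each of them exceeds the bound \eqref{eq:factor} by at least 1. Therefore $\ord_bf_y\ge\nu_{p,q}(f)-q+w-1$, and we subtract $\ord_bdx=p-1$.

The remaining roots of $b$ have $\zeta^q\ne1$ and give no cancellation. So equality means that each excess above is exactly 1, which is (a), and that no other branch gives a cancellation, which is (b).
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:genus}]
For a corner branch, Lemma \ref{lem:local} in adapted coordinates and \eqref{eq:nu} give
\begin{equation}\label{eq:cb}
c_b\ge\sum_{b'}\langle v_b,v_{b'}\rangle-p_b-q_b+w_b .
\end{equation}
For any other branch, choose coordinates with $x=0$ and $y\ne0$ at the centre. Then $q=0$, $w=p$, and the lemma reads $c_b\ge0$. In particular \eqref{eq:cb} holds for every puncture, since its right-hand side vanishes when $q_b=0$. Summing and using \eqref{eq:sum}, we obtain
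$$\sum_{b\in X}c_b\ge(d^2-C^2)-\bigl(3d+\kappa(C)\bigr)+\sum_ew_e .$$
By Lemma \ref{lem:genus} this is the required inequality
\begin{equation}\label{eq:upper}
2g(\cC)-2\le C^2+\kappa(C)-\sum_ew_e .
\end{equation}
\end{proof}

\begin{proof}[Proof of the equality case]
Equality holds in \eqref{eq:upper} exactly when every branch satisfies (a) and (b). We read these conditions in the chart \eqref{eq:chart}. If $b$ is not a corner branch, we take $(u,\eta)=(x,y)$ and $(p_0,q_0)=(1,0)$.

Along $b$, the function $u$ has order $w$ and $\eta=(\alpha+\beta s+\cdots)^{p_0}$. So (a) says that $b$ is a non-singular branch of $\tilde\cC$.

Another branch $b'$ centred at $o$ reaches the same point $(0,\alpha^{p_0})$ of $\tilde\cP$ exactly when its roots have leading terms $\alpha'x^{q/p}$ with $(\alpha')^{p_0}=\alpha^{p_0}$. As the root of $b'$ varies, $\alpha'$ is multiplied by every $p_0$-th root of unity. So this happens exactly when some root of $b'$ has $\alpha'=\alpha$. Thus (b) says that $b$ is the only branch of $\tilde\cC$ at its point. Together, (a) and (b) for all $b$ mean that $\tilde\cC$ is non-singular.
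\end{proof}

It follows that the inequality of \cite[Theorem 4.1]{BS} is an equality exactly when $\tilde\cC$ is non-singular and $w_I=m_I(C)$ whenever $|I|\ge3$. The last condition cannot be dropped.

\begin{exa}\label{ex:equality}
Let $\cL_0$ be the line at infinity, let $\cL_1,\cL_2,\cL_3$ be the lines $x=0$, $y=0$, $x=y$, and let $\cC$ be the conic $y=x^2$. Its three punctures have vectors $u_1+2u_2+u_3$, $u_3$ and $2u_0+u_1$. So $C^2=4-2-2=0$, and for $I=\{1,2,3\}$ we have $m_I(C)=1$ and $w_I=0$. The bound of Theorem \ref{thm:genus} is $0=2g(\cC)$. With $w_I$ in place of $m_I(C)$ the bound is 1, although $\tilde\cC$ is non-singular.
\end{exa}

\section{Obstructions coming from inflection points}\label{sec:flex}

A finely approximable tropical morphism, in the sense of \cite{BS}, is the tropicalisation of the normalisation map of a reduced irreducible curve $\cC\subset\cP$. Its edges are the punctures $b$, with weights $w_b$. Let $K_1$ be the set of punctures with $(p_b,q_b)=(1,0)$. Let $B$ be the set of those with $p_b=q_b$, or with $p_b\ge2$ and $q_b=0$; this is the set $Bis\cup K_w$ of \cite{BS}. In this notation \cite[Theorem 5.3]{BS} reads as follows.

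\begin{thm}\label{thm:hess}
If $d\ge2$, then
$$3C^2+2\kappa(C)-\sum_{b\in B}(3w_b-2)-2|K_1|\ge0 .$$
\end{thm}

\begin{proof}
Since $\overline\cC$ is not a line, the non-zero linear forms vanish along a branch $b$ to exactly three orders $0<n_1<n_2$. With $Z$ and $\ell$ as in Lemma \ref{lem:genus}, the Wronskian $W=\det(Z,Z',Z'')$ has order $n_1+n_2-3\ge0$ at $b$. As $W\,ds^3/\ell(Z)^3$ is a cubic differential on $X$, these orders add up to $3d+3(2g(\cC)-2)$.

Put $\varepsilon_b=1$ on $K_1$, $\varepsilon_b=2$ on $B$, and $\varepsilon_b=3$ for the other punctures. Then $\ord_bW\ge p_b+q_b-\varepsilon_b$ for every puncture. This is trivial on $K_1$, and otherwise:
\begin{itemize}
\item if $p_b>q_b>0$, then $(n_1,n_2)=(q_b,p_b)$;
\item if $p_b=q_b$, then $n_1=q_b$ and $n_2\ge p_b+1$;
\item if $q_b=0$, then one of $n_1,n_2$ equals $p_b$ and the other is at least 1.
\end{itemize}
Summing and using \eqref{eq:sum} gives $3(2g(\cC)-2)\ge\kappa(C)-\sum_b\varepsilon_b$. Comparing with \eqref{eq:upper}, we get
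$$3C^2+2\kappa(C)\ge\sum_b(3w_b-\varepsilon_b).$$
It remains to drop the terms $3w_b-3\ge0$ with $b\notin B\cup K_1$.
\end{proof}

\section{Tropical lines in generic tropical surfaces}\label{sec:lines}

Let $A$ be the set of lattice points of the simplex with vertices $(0,0,0)$, $(d,0,0)$, $(0,d,0)$, $(0,0,d)$, and let $n=|A|$. A vector $a\in\RR^A$ defines the convex function
$$h_a(\xi)=\max_{m\in A}\,(a_m+m\cdot\xi),\qquad\xi\in\RR^3 .$$
The closure of its corner locus is a tropical surface $S_a\subset\TP^3$ of degree $d$. It is \textbf{non-singular} if the dual subdivision is a triangulation by primitive simplices. In that case every $m\in A$ gives the strict maximum on a non-empty open set, and the gradient of $h_a$ jumps by a primitive vector across each facet of $S_a$.

As in \cite[Section 7]{BS}, an approximation of $(S_a,L)$ is a family of lines $\cL_t$ on surfaces $\cS_t$ of degree $d$, with $\Log_t(\cS_t)\to S_a$ and $\Log_t(\cL_t)\to L$. No regularity in $t$ is assumed. Theorem \ref{thm:lines} is contained in the next statement.

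\begin{thm}\label{thm:hyperplanes}
For each $d\ge3$ there is a finite union $H\subset\RR^A$ of rational hyperplanes with the following property. If $a\notin H$ and $S_a$ is non-singular, then $(S_a,L)$ is approximable for only finitely many tropical lines $L$ when $d=3$, and for none when $d\ge4$.
\end{thm}

\subsection{Exponents}
Along a sequence $t\to\infty$, we say that complex numbers $c(t)$ have \textbf{exponent} $e\in[-\infty,\infty)$ if $\log_t|c(t)|\to e$. Exponents add under products, and any bounded sequence has an exponent along a subsequence. A term of strictly largest exponent eventually outweighs all the others, so:
\begin{itemize}
\item[($*$)] if a finite sum vanishes for all $t$ and its terms have exponents, then the largest exponent is $-\infty$ or is attained at least twice.
\end{itemize}
The next lemma is the standard passage from amoebas to equations.

\begin{lemma}\label{lem:exponents}
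Let $(\cS_t,\cL_t)$ approximate $(S_a,L)$, with $S_a$ non-singular.
\begin{enumerate}
\item Along a suitable sequence, $\cS_t$ has an equation $\sum c_m(t)z^m=0$ in which each $c_m$ has exponent $a_m$.
\item If Pl\"ucker coordinates $\theta_{ij}$ of $\cL_t$ have exponents $\lambda_{ij}$, not all $-\infty$, then $\lambda$ determines $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Scale so that $\max|c_m(t)|=1$, and pass to a sequence along which each $c_m$ has an exponent $a'_m\le0$. By ($*$), the corner locus of $h_{a'}$ contains that of $h_a$. At a general point of a facet of $S_a$, the gradient of $h_{a'}$ thus jumps by a non-zero integer normal vector, while that of $h_a$ jumps by the primitive one. Away from $S_a$ the function $h_a$ is affine. Hence the piecewise affine function $h_{a'}-h_a$ is locally convex outside a set of codimension two, and so it is convex. It is bounded above by $-\min a_m$, so it is a constant $k$. Since every $m$ is the gradient of $h_a$ somewhere, $a'_m=a_m+k$ for all $m$. Now divide the equation by $t^k$.

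(2) Apply ($*$) to the Pl\"ucker relation and to the equations
$$\theta_{jk}z_i-\theta_{ik}z_j+\theta_{ij}z_k=0\qquad(i<j<k)$$
of $\cL_t$. We find that $\lambda$ is a tropical Pl\"ucker vector, and that $L$ satisfies the equations defining the associated tropical line $L_\lambda$ (see \cite[Chapter 4]{MS}). A tropical line is a tree with no proper balanced subcurve, so $L=L_\lambda$.
\end{proof}

\subsection{Counting parameters}

\begin{proof}[Proof of Theorem \ref{thm:hyperplanes}]
The lines of $\CP^3$ are covered by the six charts $\theta_{ij}=1$. In the chart $\theta_{01}=1$ a line is given by
$$z_2=\alpha z_0+\beta z_1,\qquad z_3=\gamma z_0+\delta z_1,$$
and its Pl\"ucker coordinates are, up to sign, $1,\alpha,\beta,\gamma,\delta$ and $\alpha\delta-\beta\gamma$. Write a form of degree $d$ with coefficients $c=(c_m)$ as $F_0+F_1$, where $F_0$ collects the $d+1$ monomials involving only $z_0$ and $z_1$. The form vanishes on the line if and only if
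$$F_0(z_0,z_1)=-F_1(z_0,\,z_1,\,\alpha z_0+\beta z_1,\,\gamma z_0+\delta z_1).$$
So, for a surface containing the line, all the $c_m$ and all the Pl\"ucker coordinates are polynomials in $\alpha,\beta,\gamma,\delta$ and the coefficients of $F_1$. These are $n+3-d$ parameters, and any larger number of polynomials in them is algebraically dependent. Hence, in each of the six charts:
\begin{itemize}
\item if $d\ge4$, there is a non-zero polynomial relation $R(c)=0$;
\item if $d=3$, there is a non-zero polynomial relation $R_\theta(c,\theta)=0$ for each Pl\"ucker coordinate $\theta$.
\end{itemize}
Fix these finitely many relations. Let $H$ be the union of the hyperplanes $\mu\cdot a=\mu'\cdot a$, taken over all pairs of distinct monomials $c^\mu$, $c^{\mu'}$ that occur in them.

Let $a\notin H$, and let $(\cS_t,\cL_t)$ approximate $(S_a,L)$. By Lemma \ref{lem:exponents}(1) we may assume that each monomial $c^\mu$ has exponent $\mu\cdot a$. Passing to a subsequence, we may also assume that the same Pl\"ucker coordinate of $\cL_t$ always has the largest modulus. We work in the corresponding chart. All Pl\"ucker coordinates are then bounded, so along a further subsequence they have exponents.

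If $d\ge4$, the terms of $R(c)$ have finite and pairwise distinct exponents. This contradicts ($*$), so no approximation exists.

If $d=3$, let $e$ be the exponent of a Pl\"ucker coordinate $\theta$, and suppose $e\ne-\infty$. By ($*$), two distinct monomials $c^\mu\theta^k$ and $c^{\mu'}\theta^{k'}$ of $R_\theta$ satisfy $\mu\cdot a+ke=\mu'\cdot a+k'e$. As $a\notin H$ we must have $k\ne k'$, and so
$$e=\frac{(\mu'-\mu)\cdot a}{k-k'} .$$
Thus the six exponents lie in a finite set that depends only on $a$, and not on the approximation. By Lemma \ref{lem:exponents}(2), there are finitely many possibilities for $L$.
\end{proof}

\end{document}
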